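# Self-consistent formation of the Schwinger pole in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schwinger mechanism gives the gluon a mass if two gluons bind into a massless colored scalar. The Bethe-Salpeter equation for this state is usually solved numerically, with a massive gluon propagator supplied as input. Here all three propagators in the one-gluon-exchange equation carry the running mass generated by the solution itself. The normalization is fixed by the gluon mass equation, and the cubic term of Ferreira and Papavassiliou may be included. For a given kinetic term, and under an explicit condition on the constants, we prove that this nonlinear system has a solution with positive mass, without any cutoff, for every coupling above a threshold $\alpha_*$. In the absence of the cubic term, a second explicit condition makes the threshold exact. The solution is unique when the back-reaction is weak. For bare vertices and the kinetic term of a standard lattice fit, $\alpha_*<0.061$, well below the lattice coupling.

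## 1. Introduction

Lattice simulations show that the Landau-gauge gluon propagator saturates in the infrared [1]. This behavior can be attributed to a dynamical gluon mass [2], produced by a pole of the vacuum polarization at zero momentum [3]. In QCD the pole must be supplied by a massless bound state. The mechanism therefore depends on whether the Bethe-Salpeter equation (BSE) for that state has a nontrivial solution.

Papavassiliou [4], reporting on work with Aguilar, Ibáñez and Mathieu [5], found such solutions numerically. The exchanged gluon was taken at tree level, and the other two propagators were prescribed. Each of three model propagators gave a solution at one special value of $\alpha_s$.

Later studies dressed the exchanged gluon and the vertices, and matched the BSE to the mass equation [6]. The ghost channel was added in [7]. In [8], the eigenvalue of a related BSE was followed along a family of Schwinger-Dyson solutions. Ferreira and Papavassiliou [9] identified a cubic term in the BSE that fixes the scale of its solutions, again with the lattice propagator as input. Comitini [10] has argued, within the Kugo-Ojima framework, that a gluon mass implies the bound state, leaving its formation aside.

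The results on formation are all numerical. Moreover, a BSE with a prescribed propagator presupposes the mass that it is meant to explain. This was pointed out in [11], where the mass was fed back, numerically, into the mass equation, but not into the BSE.

In this work we feed the generated mass back into every propagator of the BSE, keep the full angular dependence, and prove that the resulting system has a solution. The bound-state condition then no longer selects a coupling. It constrains the mass, and a solution exists on a whole half-line of couplings. To our knowledge, this is the first existence proof for the Schwinger pole equation, and the first solution of it with this back-reaction.

The use of fixed-point theorems and of scale-invariant critical couplings is borrowed from the fermion gap equation [12]. The new ingredients are a positive representation of the gluonic kernel (Section 3) and bounds that do not involve the coupling (Section 4). The main theorem is in Section 5.

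## 2. Basic concepts

We work in Euclidean space, and $x,y,z$ denote squared momenta. Let $m^2=\Delta^{-1}(0)$, and let $C(x)$ be the derivative of the running squared mass. By the Ward identity, $C$ is proportional to the BS wave function $B_1'$ of [4]. Set

$$a=\frac{\alpha_sC_A}{24\pi},\qquad Z(x)=x\Delta(x),\qquad w=Z^2 .$$

The system to be solved for $m^2$ and $C$ is

$$\Delta^{-1}(x)\equiv h(x)=xJ(x)+m^2+\int_0^xC(y)\,dy, \tag{2.1}$$

$$(1-\omega)\,C(x)=a\int_0^\infty V(x,y)\,k_\Delta(x,y)\,w(y)\,C(y)\,dy, \tag{2.2}$$

$$m^2=9\zeta a\int_0^\infty wC\,dy,\qquad \omega=\sigma\,\frac{\int_0^\infty wC^2dy}{\int_0^\infty wC\,dy}. \tag{2.3}$$

For an exchanged propagator $D$, the kernel is

$$k_D(x,y)=-\frac{2}{\pi\sqrt{xy}}\int_0^\pi d\theta\,\sin^4\theta\cos\theta\left[z+10(x+y)+\frac Az\right]D(z), \tag{2.4}$$

where $z=x+y+2\sqrt{xy}\cos\theta$ and $A=x^2+y^2+10xy$. Since $z\ge\max(x,y)\sin^2\theta$, the integrand is bounded whenever $zD(z)$ is.

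The ingredients have the following origin.

**(i)** For $V=1$ and $\omega=0$, Eq. (2.2) is the BSE of [4], before the simplification $\Delta(z)\to1/z$.

**(ii)** The first relation in (2.3) is the one-loop dressed mass equation. With $F$ the ghost dressing function, $\zeta=F^2(0)$ in [5], while $\zeta=F(0)\approx2.9$ in [6], at $\mu=4.3$ GeV. We keep $\zeta>0$ arbitrary.

The relative sign between (2.1) and (2.3) is that of the one-loop term in Eqs. (2.10), (4.4) and (5.3) of [6]. With this sign, a positive $C$ makes the running mass increase. The opposite sign, which gives the decreasing mass of [5], is treated at the end of Section 5.

**(iii)** The term $\omega C$ is the cubic term of [9]. In terms of the wave function $B$, one has $\omega\propto\int wB^2$ and $C\propto B\int wB$. This gives the second relation in (2.3), with a constant $\sigma\ge0$. Setting $\sigma=0$ removes the term.

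**(iv)** The factor $V$ is an optional, angle-independent dressing of the two vertices. We assume that it is symmetric and continuous on $[0,\infty)^2$, that $0\le V\le1$, and that $V(x,\cdot)>0$ almost everywhere for each $x$. This allows infrared suppression and a zero crossing, as in $V=\min\{1,L^2(x+y)\}$ with $L$ a three-gluon form factor.

**(v)** The kinetic term $J\in C^1[0,\infty)$ is given. With $j=(xJ)'$, we assume that there are constants such that

$$j\ge j_0>0,\qquad J\ge J_0\ge j_0,\qquad b_-J\le j\le bJ,\qquad \int_1^\infty\frac{dx}{xJ^2}<\infty . \tag{2.5}$$

Note that $b_-\le1\le b$, because $j(0)=J(0)$. The last condition holds if $J\sim\ln^\gamma x$ with $\gamma>1/2$. This includes the one-loop form $\gamma=1$ and the renormalization-group value $\gamma=13/22$.

Finally, we assume that some $c_0>0$ satisfies

$$144\,\zeta c_0(1-\sigma c_0)\ge24+19\beta,\qquad \beta\equiv b+c_0/J_0 . \tag{2.6}$$

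For $\sigma=0$ this only requires $\zeta J_0>19/144$. We call a solution *admissible* if $m^2>0$ and $0\le C\le c_0$.

## 3. Structure of the Bethe-Salpeter kernel

Because of the factor $\cos\theta$, the sign of (2.4) is not evident. An integration by parts exposes it.

Let $D\ge0$ be nonincreasing and locally absolutely continuous, with $D(\infty)=0$ and $Z_D\equiv\sup z^2|D'(z)|<\infty$. Write $\sin^4\theta\cos\theta=\frac15\partial_\theta\sin^5\theta$ and use $\partial_\theta z=-2\sqrt{xy}\sin\theta$. The boundary terms vanish, and

$$k_D=\frac14\left\langle\Big(\frac A{z^2}-1\Big)D+\Big(1+\frac{10(x+y)}z+\frac A{z^2}\Big)(-zD')\right\rangle, \tag{3.1}$$

where $\langle f\rangle=\frac{16}{5\pi}\int_0^\pi f\sin^6\theta\,d\theta$ is the average over the sphere $S^7$.

For $x\ge y$ and $\rho=y/x$, the standard formula $\langle(x/z)^n\rangle={}_2F_1(n,n-3;4;\rho)$ gives

$$\Big\langle\frac xz\Big\rangle=1-\frac\rho2+\frac{\rho^2}{10},\qquad\Big\langle\frac{x^2}{z^2}\Big\rangle=1-\frac\rho2,\qquad\Big\langle\frac{x^3}{z^3}\Big\rangle=1 .$$

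For $D=1/z$ we recover the kernel of [4],

$$k_{1/z}=\frac1x\Big(3+\frac{25}4\rho-\frac34\rho^2\Big). \tag{3.2}$$

**Lemma 1.** *For $D$ as above,*

$$k_D\ge\tfrac18\rho(19-8\rho-\rho^2)\langle D\rangle+\tfrac14\langle-zD'\rangle\ge0, \tag{3.3}$$

$$k_D\le\frac{17Z_D}{2\max(x,y)},\qquad k_D\le\tfrac32\sup D+\tfrac{19}4\sup z|D'| . \tag{3.4}$$

*Moreover, $-D_1'\le-D_2'$ implies $k_{D_1}\le k_{D_2}$.*

*Proof.* Both $A/z^2-1$ and $D$ are nonincreasing in $z$. By Chebyshev's inequality, the average of their product is at least the product of their averages. Since $\langle A/z^2\rangle-1=\frac12\rho(19-8\rho-\rho^2)$, Eq. (3.3) follows.

Applying (3.3) to $D_2-D_1$ gives the comparison statement. Comparison with $Z_D/z$, together with (3.2), gives the first bound in (3.4).

The averages $\langle A/z^2\rangle$ and $\langle(x+y)/z\rangle$ increase with $\rho$, and equal $6$ and $6/5$ at $\rho=1$. Inserting these values in (3.1) gives the second bound. ∎

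For prescribed propagators, multiplication by $Z(x)$ turns the BSE into an eigenvalue problem on $L^2(0,\infty)$. The operator $T$ has the symmetric kernel

$$t(x,y)=Z(x)\,V(x,y)\,k_D(x,y)\,Z(y).$$

By (3.4), its Hilbert-Schmidt norm obeys

$$\|T\|_{\rm HS}^2\le2\Big(\frac{17Z_D}2\Big)^2(\sup Z)^2\int_0^\infty\frac{Z^2}x\,dx . \tag{3.5}$$

Suppose that the right-hand side is finite and that $Z,D>0$. Then $T$ is compact and $t>0$ almost everywhere. By Jentzsch's theorem [13], $\lambda=\|T\|$ is a simple eigenvalue, with a positive normalized eigenfunction $f$. Any nonnegative eigenfunction has nonzero overlap with $f$, and is therefore proportional to it. We write $\varphi=f/Z$.

The mass equation requires $\int w\varphi<\infty$, which does not follow from $f\in L^2$ alone. The next lemma supplies it.

**Lemma 2.** *Let $w$ be bounded, with $\delta(x)=\int_x^\infty w\,dy/y<\infty$. Let $\psi\ge0$ satisfy $\int w\psi^2<\infty$ and*

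$$\psi(x)\le c\int_0^\infty\frac{w\psi\,dy}{\max(x,y)} .$$

*If $c\,\delta(R)\le1/2$, then*

$$\int_0^\infty w\psi\le e\int_0^Rw\psi,\qquad\int_x^\infty w\psi\le2c\,\delta(x)\int_0^\infty w\psi\quad(x\ge R).$$

*Proof.* Put $\Phi(x)=\int_0^xw\psi$ and $G(x)=\int_x^\infty w\psi\,dy/y$. Both are finite by the Cauchy-Schwarz inequality.

The function $H=\Phi/x+G$ is nonincreasing, and $\psi\le cH$. Hence $G\le c\,\delta H\le H/2$ for $x\ge R$, so that $H\le2\Phi/x$. Therefore $\Phi'\le2c\,w\Phi/x$ for $x\ge R$, and integration gives both claims. ∎

We shall also use the following consequence of Fatou's lemma, applied with nonnegative trial functions:

**(F)** If nonnegative symmetric kernels $t_n$ converge pointwise to $t$, then $\liminf\|T_n\|\ge\|T\|$.

Now let $T_0$ be the operator of the massless theory, $D=\Delta=1/(xJ)$, and define

$$\alpha_*=\frac{24\pi}{C_A\|T_0\|}. \tag{3.6}$$

The kernel (3.2) is homogeneous of degree $-1$. Its norm is therefore [14]

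$$\int_0^\infty k_{1/z}(1,y)\,y^{-1/2}dy=2\Big(6+\frac{25}6-\frac3{10}\Big)=\frac{296}{15}.$$

Lemma 1 gives $t_0\le bJ_0^{-3}k_{1/z}$. On the other hand, the dilated kernels $s\,t_0(sx,sy)$ all have norm $\|T_0\|$, and tend to $V(0,0)J(0)^{-3}k_{1/z}$ as $s\to0$. By (F),

$$\alpha_c\frac{J_0^3}b\le\alpha_*\le\alpha_c\frac{J(0)^3}{V(0,0)},\qquad\alpha_c\equiv\frac{45\pi}{37\,C_A}. \tag{3.7}$$

## 4. Gluon mass and the BS wave function: a relation without the coupling

Take any $m^2>0$ and any measurable $C$ with $0\le C\le c_0$, and define $\Delta$ by (2.1). Then

$$h\ge m^2+xJ,\qquad j_0\le h'\le\beta J . \tag{4.1}$$

Thus $\Delta$ is decreasing, $Z\le1/J_0$, and $\int Z^2dx/x<\infty$. In addition, $z|\Delta'|\le\beta/(4m^2)$ and $Z_\Delta\le\beta/J_0$. Lemma 1 gives

$$k_\Delta\le\min\left\{\frac{24+19\beta}{16\,m^2},\ \frac{17\beta}{2J_0\max(x,y)}\right\}. \tag{4.2}$$

The results of Section 3 therefore apply with $D=\Delta$. They assign to the pair $(m^2,C)$ an eigenvalue $\lambda$ and a probability measure

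$$d\nu=\frac{w\varphi\,dy}{\int w\varphi}.$$

Suppose now that $(m^2,C)$ is an admissible solution. Since $C$ is bounded and $\int wC<\infty$, the function $ZC$ is a nonnegative eigenfunction in $L^2$. Hence

$$C\propto\varphi,\qquad a\lambda=1-\omega,\qquad\omega=\sigma\int C\,d\nu\le\sigma c_0 .$$

Dividing (2.2) by the mass equation yields

$$C(x)=\frac{m^2}{9\zeta(1-\omega)}\int V(x,y)\,k_\Delta(x,y)\,d\nu(y). \tag{4.3}$$

The coupling has cancelled. By (4.2) and (2.6), for *any* probability measure $\nu$ and any $\omega\le\sigma c_0$, the right-hand side of (4.3) lies between $0$ and

$$\min\{c_0,\ c_1m^2/x\},\qquad c_1\equiv8c_0/J_0 . \tag{4.4}$$

For the second entry we used $1/[9\zeta(1-\omega)]\le16c_0/(19\beta)$ and $136/19<8$.

## 5. The self-consistent Bethe-Salpeter equation

Let $\lambda_0(m^2)$ be the eigenvalue for the constant-mass propagator $1/(m^2+xJ)$, and put $\alpha_0(m^2)=24\pi/(C_A\lambda_0)$. By Lemma 1, $\alpha_0$ is strictly increasing.

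**Theorem.** *Assume (2.5) and (2.6).*

**(a)** *For every $\alpha_s>\alpha_*$, the system (2.1)–(2.3) has an admissible solution. Its propagator is positive, strictly decreasing and finite at the origin, and $0<C(x)\le\min\{c_0,c_1m^2/x\}$ for $x>0$.*

**(b)** *Let $\sigma=0$ and $36\,\zeta J_0b_->17\,b$. A solution with $m^2>0$ and bounded $C\ge0$ exists if and only if $\alpha_s>\alpha_*$.*

**(c)** *With $\eta=c_0/j_0$, the mass of every admissible solution satisfies*

$$\frac{1-\sigma c_0}{1+\eta}\,\alpha_0(m^2)\le\alpha_s\le(1+\eta)^4\,\alpha_0(m^2).$$

**(d)** *Fix $J$, $V$, $\sigma$, $c_0$ and $\alpha_s>\alpha_*$. For all sufficiently large $\zeta$, the admissible solution is unique.*

### Proof of (a)

Write $C(x)=\gamma(x/m^2)$, with $\gamma$ in the set

$$\mathcal S=\{\gamma\in L^\infty(0,\infty):\ 0\le\gamma(\xi)\le\min(c_0,c_1/\xi)\}.$$

In the weak-* topology, $\mathcal S$ is convex, compact and metrizable.

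**(i) Small and large masses.** For $\gamma\in\mathcal S$,

$$0\le h-xJ\le m^2\big[1+c_0+c_1\ln_+(x/m^2)\big].$$

Along any sequence with $m\to0$, dominated convergence in (2.4) therefore gives $t\to t_0$ pointwise. By (F), $\liminf a\lambda\ge\alpha_s/\alpha_*>1$. So there is an $m_->0$ such that $a\lambda>1$ for all $m\le m_-$ and all $\gamma\in\mathcal S$.

Next, $Z\le x/(m^2+xJ)$. By (3.5) and dominated convergence, $\lambda\to0$ as $m\to\infty$, uniformly in $\gamma$. So there is an $m_+>m_-$ such that $a\lambda<1-\sigma c_0$ for all $m\ge m_+$.

**(ii) The map.** Let $\mathcal P=[m_-^2,m_+^2]\times\mathcal S$. For a point of $\mathcal P$, compute $\lambda$, $\nu$ and $\omega=\sigma\int C\,d\nu$. Define $\tilde m^2$ as the point of $[m_-^2,m_+^2]$ nearest to $m^2a\lambda/(1-\omega)$, and set

$$\tilde\gamma(\xi)=\frac{m^2}{9\zeta(1-\omega)}\int(Vk_\Delta)(m^2\xi,y)\,d\nu(y).$$

By (4.4), $(m^2,\gamma)\mapsto(\tilde m^2,\tilde\gamma)$ maps $\mathcal P$ into itself.

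**(iii) Continuity.** Let $(m_n^2,\gamma_n)\to(m^2,\gamma)$ in $\mathcal P$. Dilations are continuous on $L^1$, so $C_n\to C$ weak-*. Hence $h_n\to h$ locally uniformly.

By (2.4), the kernels converge pointwise. By (4.2) and $Z_n\le x/(m_-^2+xJ)$, they have a common square-integrable majorant. Thus $T_n\to T$ in Hilbert-Schmidt norm. Since $\lambda$ is simple and isolated, $\lambda_n\to\lambda$ and $f_n\to f$ in $L^2$.

It follows that $w_n\varphi_n=Z_nf_n$ converges in $L^1(0,R)$ for every $R$. Lemma 2 makes the tails uniformly small. The densities of $\nu_n$ therefore converge in $L^1$, and $\omega_n\to\omega$. Finally, $\tilde\gamma_n\to\tilde\gamma$ pointwise and boundedly, hence weak-*.

**(iv) The fixed point.** By the Schauder-Tychonoff theorem, a continuous map of a compact convex subset of a locally convex space into itself has a fixed point.

By step (i), $\tilde m>m$ at $m=m_-$, and $\tilde m<m$ at $m=m_+$. The fixed point therefore has $m_-<m<m_+$, which forces $a\lambda=1-\omega$.

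Normalize $\varphi$ by $\int w\varphi=1$. Then $\int Vk_\Delta\,d\nu=\lambda\varphi$, and $\tilde\gamma=\gamma$ becomes

$$C=\frac{m^2}{9\zeta a}\,\varphi .$$

This function satisfies (2.2) and both relations in (2.3). It is positive by (3.3). ∎

### Proof of (b)

The hypothesis implies $\zeta J_0>17/36$. So (2.6) can be met, and existence follows from (a).

Conversely, consider a solution with $m^2>0$ and bounded $C\ge0$. Equations (4.2) and (4.3) hold with $c_0$ replaced by $\sup C$. They show that $\kappa=\sup xC(x)/m^2$ is finite. With $u=zJ(z)/m^2$,

$$z^2|\Delta'|=\frac{z^2(j+C)}{h^2}\le\frac{u(bu+\kappa)}{J\,(1+u)^2}\le\frac{\max(b,\kappa/2)}{J_0}.$$

Equations (3.4) and (4.3) then give

$$\kappa\le\frac{17}{18\zeta J_0}\max(b,\kappa/2).$$

Since $17/(36\zeta J_0)<1$, the maximum must be $b$. Hence $\kappa\le17b/(18\zeta J_0)<2b_-$, which implies $C\le2j/u$. Consequently

$$-\Delta'\le\frac{j\,(1+2/u)}{(zJ)^2(1+1/u)^2}\le\frac j{(zJ)^2}=-\Big(\frac1{zJ}\Big)' .$$

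Lemma 1 and $Z<1/J$ now give $t<t_0$ almost everywhere. Therefore

$$1=a\langle f,Tf\rangle<a\|T_0\|=\alpha_s/\alpha_* .\qquad∎$$

### Proof of (c)

With $h_0=m^2+xJ$, we have $h_0\le h\le(1+\eta)h_0$ and $j\le h'\le(1+\eta)j$. Apply these bounds to the two factors of $Z$ and, through Lemma 1, to $-\Delta'=h'/h^2$. The result is

$$(1+\eta)^{-4}\lambda_0\le\lambda\le(1+\eta)\lambda_0 .$$

The claim follows from $a\lambda=1-\omega$ and $0\le\omega\le\sigma c_0$. ∎

### Proof of (d)

Condition (2.6) persists when $\zeta$ increases. By (4.4) and step (i), every admissible solution lies in $\mathcal P$, which does not depend on $\zeta$.

By compactness and step (iii), the following quantities are bounded away from zero on $\mathcal P$: the eigenvalue $\lambda$, its distance to the rest of the spectrum, $\int w\varphi$, and $\int f^2/h$. Below, $c$ and $c'$ denote positive constants independent of $\zeta$.

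Take two solutions, and put

$$d=m_1^2-m_2^2\ge0,\qquad r=\sup|C_1-C_2|,\qquad\epsilon=d+r .$$

By (4.1), both $h_1/h_2$ and $h_1'/h_2'$ are $1+O(\epsilon)$, uniformly in $x$. By Lemma 1, the same holds for $k_1/k_2$, $t_1/t_2$ and $\lambda_1/\lambda_2$. The spectral gap then gives $\|f_1-f_2\|_2\le c\epsilon$.

Subtract the two eigenvalue equations. The function $\psi=|\varphi_1-\varphi_2|+\epsilon\varphi_1$ satisfies the hypothesis of Lemma 2 with weight $w_1$, and $\|Z_1\psi\|_2\le c\epsilon$. Hence $\int w_1\psi\le c\epsilon$, and so $\|\nu_1-\nu_2\|_{L^1}\le c\epsilon$.

Equation (4.3) gives $C_i\le c/\zeta$. We conclude first that $|\omega_1-\omega_2|\le\sigma r+c\epsilon/\zeta$, and then, from (4.3) again, that

$$r\le c\epsilon/\zeta . \tag{5.1}$$

It remains to bound $d$. Let $\hat\lambda$ be the eigenvalue for the pair $(m_2^2,C_1)$, that is, for $h=h_1-d$. Its kernel is at least $[1+d/h_1(x)]\,t_1(x,y)$. Using $f_1$ as a trial function,

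$$\hat\lambda-\lambda_1\ge\lambda_1d\int f_1^2/h_1\ge c'd .$$

We also have $|\hat\lambda-\lambda_2|\le cr$ and $a|\lambda_1-\lambda_2|=|\omega_1-\omega_2|$. Together with (5.1), these give $d\le c\epsilon/\zeta$. Thus $\epsilon\le c\epsilon/\zeta$, which forces $\epsilon=0$ for large $\zeta$. ∎

**The opposite sign.** Suppose that $\int_0^xC$ enters (2.1) with a minus sign, and that $\eta=c_0/j_0<1$. Then (4.1) is replaced by

$$h\ge m^2+(1-\eta)xJ,\qquad(1-\eta)j_0\le h'\le bJ .$$

The bounds (4.2) and (4.4) hold with $\beta=b/(1-\eta)$ and with $J_0$ replaced by $(1-\eta)J_0$. The estimate in step (i) holds for $|h-xJ|$. Parts (a) and (d) therefore remain valid, by the same proofs, provided that (2.6) holds with this $\beta$.

## 6. Explicit analysis

We now take $C_A=3$, so that $\alpha_c=15\pi/37\approx1.274$. We set $V=1$ in (a)–(c).

*(a) The lattice kinetic term.* The fit $\Delta_3$ of [4] has the kinetic term

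$$J=1+c\ln\frac{M^2v(\xi)}{\mu^2},\qquad v=\xi+\frac{8.55}{\xi+1.91},\qquad\xi=\frac x{M^2},$$

with $c=0.2338$, $M=0.52$ GeV and $\mu=4.3$ GeV. We keep this $J$ and discard the fitted mass term.

The minimum of $v$ is $3.938$, attained at $\xi_0=1.014$. Hence $J>0.332$. Since $v'<1$, we have $\xi v'/v<1$. Since $v'$ is increasing and concave, $\xi v'\ge v'(0)\xi_0/4>-0.35$. Therefore $-0.021<xJ'<c$, and (2.5) holds with

$$j_0=0.31,\qquad J_0=0.33,\qquad b_-=0.93,\qquad b=1.71 .$$

The conditions of the theorem then read as follows.

- For $\sigma=0$, part (a) applies to every $\zeta\ge0.4$, and part (b) to every $\zeta\ge2.7$. Both ranges contain $\zeta=F(0)$ and $\zeta=F^2(0)$.
- For $\zeta\ge2.9$ and $\sigma=0$, one may take $c_0=0.16$.
- For $\zeta\ge2.9$ and $0<\sigma\le1.3$, one may take $c_0=1/3$.

Since $J(0)=0.3626$, Eq. (3.7) gives

$$0.026<\alpha_*<0.061 .$$

The lattice coupling quoted in [6] at this renormalization point is $\alpha_s=0.32$. The closed system therefore has a massive solution at that coupling, with no tuning.

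*(b) The three propagators of [4].* Take $D=1/z$ and $\omega=0$. The propagators $\Delta_2$ and $\Delta_3$ of [4] fall as $1/(x\ln x)$, so (3.5) is finite. For each of them, Section 3 shows that exactly one coupling admits a nodeless square-integrable solution.

The case $\Delta_1=1/(x+m^2)$ is different. Dilation toward the ultraviolet and (F) give $\|T\|=296/15$. A nonnegative solution, whether square-integrable or not, provides an $f>0$ with $aTf=f$. The Schur test then gives $a\|T\|\le1$, that is, $\alpha_s\le15\pi/37$. A nodeless solution at the reported value $\alpha_s=1.48$ can therefore exist only with a momentum cutoff.

*(c) The ultraviolet behavior of the mass.* Suppose that $\int^\infty D\,dz=\infty$, as happens for $J\sim\ln^\gamma x$ with $\gamma\le1$. For $x\ge4y$ we have $\frac12\le\partial z/\partial x\le\frac32$, and $z\le9y$ at $x=4y$. By (3.3),

$$\int_{4y}^\infty k_D\,dx\ge\frac16\int_{9y}^\infty(-zD')\,dz=\infty .$$

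The last step follows by parts, because $zD$ is bounded. Hence $\int C=\infty$ for every nontrivial nodeless solution.

With bare vertices, the running mass thus has no finite ultraviolet limit, for either sign. In particular, the condition $m^2(\infty)=0$ cannot replace the mass equation. By (4.4), the running mass changes at most logarithmically, and it remains negligible compared with $xJ$.

*(d) Compatibility with the vertex equation.* Write $K$ for the integral operator with kernel $Vk_\Delta w$. The pole-free vertex obeys $L=Z_3+aKL$, with $Z_3>0$ a constant. It was shown in [9] that, for $\omega=0$, the Fredholm alternative makes this equation incompatible with a nonzero mass. For $\sigma>0$, our solutions avoid this obstruction.

Indeed, by (4.2), $K1$ is bounded and tends to zero at infinity. By (3.3) and (4.3), $C$ is bounded away from zero on bounded intervals. So $2aZ_3K1\le Z_3+n\omega C$ for large $n$, which says that $2Z_3+nC$ is a supersolution. Iteration from $L=Z_3$ then increases to a bounded positive solution.

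Multiplying the vertex equation by $wC$, integrating, and using (2.2), we obtain

$$Z_3\int wC=\omega\int wLC .$$

This is the cancellation found in [9]. For our solutions, both sides are finite and positive.

## 7. Conclusions

We have shown that the BSE for the Schwinger pole can be solved together with the mass equation, with the generated mass present in all its propagators. A massive solution exists for every $\alpha_s>\alpha_*$. Under the conditions of part (b) of the theorem, it exists for no other coupling. The isolated couplings of the linear treatments are thus replaced by a half-line, and the bound-state condition constrains the mass.

These statements concern the truncated system (2.1)–(2.3), not full QCD. The functions $J$ and $V$ and the constants $\zeta$ and $\sigma$ are inputs. Our assumptions exclude the infrared ghost logarithm in $J$ and angle-dependent vertex dressings such as that of [6], because either can spoil the positivity of the kernel. The ghost channel and the two-loop dressed term of the mass equation are omitted. We have not computed the value of $m$, and the value of $\zeta$ beyond which uniqueness holds is not explicit. A natural next step is to couple the system to the equation for $J$.
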